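\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof that $4$-choosability\\ Does Not Imply $(8:2)$-choosability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Hu and Sereni answered a question of Erd\H{o}s, Rubin and Taylor
by showing that a $4$-choosable graph need not be $(8:2)$-choosable. We give a
self-contained proof in about one page. The resulting graph has $228$ vertices.
\end{abstract}

A proper coloring of a graph can always be scaled up: after splitting each
color into $m$ shades, every vertex holds $m$ shades and no two neighbors hold
a common one. Such colorings by sets underlie the theory of fractional
coloring. When each vertex must draw from its own list, scaling is no longer
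automatic, because long lists need not arise from short ones by splitting.

Erd\H{o}s, Rubin and Taylor~\cite{ERT} asked whether choosability scales all
the same. It is now known that it does not, and this note gives a short reason
why. We first fix the terminology.

\paragraph{Coloring with sets.}
Suppose that each vertex $v$ of a graph $G$ has a \emph{list} $L(v)$ of colors.
An \emph{$(L:b)$-coloring} of $G$ selects a set $\varphi(v)\subseteq L(v)$ of
$b$ colors for each vertex $v$, so that the two ends of every edge get disjoint
sets. If there is one whenever all the lists have size $a$, then $G$ is
\emph{$(a:b)$-choosable}. For $b=1$ we speak of \emph{$L$-colorings} and of
\emph{$a$-choosable} graphs.

\paragraph{The question and its answers.}
In these terms, the question is whether $(a:b)$-choosability implies
$(am:bm)$-choosability for every positive integer $m$. It does when
$(a,b)=(2,1)$, by a theorem of Tuza and Voigt~\cite{TV}. The first
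counterexample is due to Dvo\v{r}\'ak, Hu and Sereni~\cite{DHS}.

\begin{theorem}[Dvo\v{r}\'ak, Hu \& Sereni, 2019]\label{thm-main}
Some $4$-choosable graph is not $(8:2)$-choosable.
\end{theorem}

They first build, in five stages, a $37$-vertex counterexample in which the
list size may depend on the vertex. They then equalize the sizes by attaching
many copies of it to a clique, which gives a graph with $93\,244$ vertices.

Two recent papers follow the same plan with much smaller pieces. Hu and
Li~\cite{HL} use the triangular prism. They obtain its colorability from a
result of Isaak~\cite{Isaak}, and exclude a coloring by pairs through a weighted
count. Gu and Xu~\cite{GX} prove Theorem~\ref{thm-main} with the six-vertex
wheel and obtain a graph with $2522$ vertices. Their count is unweighted, and
they color the wheel in three cases, according to which lists on the rim
coincide, each of which splits again in two. Both papers go well beyond
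Theorem~\ref{thm-main}. In particular, both construct a $3$-choosable graph that
is not $(6:2)$-choosable, for which Gu and Xu use a second piece, with eight
vertices.

Our piece has seven vertices, one more than the prism or the wheel, and in
return there is very little to check. It consists of two nonadjacent vertices,
to which an edge and a three-vertex path are attached. If the two vertices can
be colored alike, we are done. If not, they have four colorings, of which the
edge rules out at most two and the path at most one. With pairs of colors, on
the other hand, the edge forces one color on each of the two vertices, and the
path rules out this combination.

The closest earlier construction is the eight-vertex piece of Gu and
Xu~\cite[Section~2]{GX}. The two vertices and the edge appear there with the
same lists as ours, and so does the step of choosing either a common color or
a color missing from a list on the edge. A similar configuration already occurs
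in~\cite[Lemma~6]{DHS}. What we add is the three-vertex path, which takes the
place of their four-vertex path and makes both halves of the proof immediate,
together with a more economical way to equalize the list sizes.

\paragraph{The gadget.}
Following~\cite{DHS}, we call a graph together with lists $L_0$ of even sizes a
\emph{gadget}, and we call $L$ a \emph{half-list assignment} if each of its
lists is half as long as the corresponding list of $L_0$. The colors in the
lists of $L$ are arbitrary. We need only one gadget.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vertex/.style={draw,rounded corners,inner sep=4pt},
  font=\footnotesize]
\node[vertex] (p) at (0,1.8) {$p$: $1237$};
\node[vertex] (q) at (0,-1.6) {$q$: $4568$};
\node[vertex] (u) at (-4.4,0) {$u$: $123456$};
\node[vertex] (v) at (-1.6,0) {$v$: $123456$};
\node[vertex] (r) at (1,0) {$r$: $1237$};
\node[vertex] (s) at (3.5,0) {$s$: $12345678$};
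\node[vertex] (t) at (6.3,0) {$t$: $4567$};
\foreach \a/\b in {u/v,r/s,s/t,p/u,p/v,p/r,p/s,p/t,q/u,q/v,q/s}
  \draw[thick] (\a)--(\b);
\end{tikzpicture}
\caption{The gadget $(H,L_0)$, with each list written as a string of digits.}
\label{fig-H}
\end{figure}

\begin{lemma}\label{lemma-gadget}
Let $H$ consist of an edge $uv$, a path $rst$, a vertex $p$ adjacent to these
five vertices, and a vertex $q$ adjacent to $u$, $v$ and $s$ (see
Figure~\ref{fig-H}). Set
\begin{gather*}
L_0(p)=L_0(r)=\{1,2,3,7\},\qquad L_0(q)=\{4,5,6,8\},\qquad L_0(t)=\{4,5,6,7\},\\
L_0(u)=L_0(v)=\{1,\dotsc,6\},\qquad L_0(s)=\{1,\dotsc,8\}.
\end{gather*}
Then $H$ has an $L$-coloring for every half-list assignment $L$, and it has no
$(L_0:2)$-coloring.
\end{lemma}

\begin{proof}
In a half-list assignment $L$, the vertices $p,q,r,t$ have two colors each, $u$
and $v$ have three, and $s$ has four. Give $p$ a color $x\in L(p)$ and $q$ a
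color $y\in L(q)$. We try to extend the pair $(x,y)$ to each of the two
components $uv$ and $rst$ of $H-\{p,q\}$.
\begin{itemize}
\item[(i)] \emph{The pair extends to $uv$ unless $x$ and $y$ are distinct colors
of $L(u)$.} Indeed, if they are not, then at least two colors remain at $u$ and
at least one at $v$, so we color $v$ and then $u$.

\item[(ii)] \emph{At most one pair fails to extend to $rst$, and it has
$x\ne y$.} Indeed, failure means that $L(s)=\{x,y,\alpha,\beta\}$ for all
$\alpha\in L(r)\setminus\{x\}$ and $\beta\in L(t)\setminus\{x\}$. These four
colors are then distinct, and there is only one choice for each of $\alpha$ and
$\beta$, so $L(r)=\{x,\alpha\}$ and $L(t)=\{x,\beta\}$. Thus the lists
determine the pair: $x$ is the only color in both $L(r)$ and $L(t)$, and $y$ is
the only color of $L(s)$ in neither.
\end{itemize}
If $L(p)$ and $L(q)$ intersect, take $x=y$. Otherwise, one of their four colors
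is missing from $L(u)$. The two pairs that use this color extend to $uv$ by~(i),
and at least one of them extends to $rst$ by~(ii). Hence $H$ has an $L$-coloring.

Now assume that $\varphi$ is an $(L_0:2)$-coloring. The vertices $p$ and $q$
have disjoint lists, so together they use four colors. At most two of these lie
in $\{1,\dotsc,6\}$, since $u$ and $v$ take four colors from that set. Hence
$7\in\varphi(p)$ and $8\in\varphi(q)$. Moreover, the adjacent vertices $p$ and
$r$ use up their common list $\{1,2,3,7\}$. This leaves only the three colors
$4,5,6$ for the adjacent vertices $s$ and $t$, which need four.
\end{proof}

\paragraph{The whole graph.}
It remains to make the lists equally long. As in~\cite{DHS}, we attach copies
of the gadget to a clique so that, however the clique is colored, some copy is
left with the lists $L_0$. With one auxiliary vertex per copy, $28$ copies
suffice.

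\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $Z=\{9,\dotsc,16\}$, and start from a clique with vertices $z,w_1,w_2,w_3$.
For each of the $28$ two-element sets $S\subset Z$, add a vertex $z_S$ adjacent
to $w_1,w_2,w_3$, and a copy $H_S$ of $H$. In this copy, join $u$ and $v$ to
$z$, and join $p,q,r,t$ to both $z$ and $z_S$. The resulting graph $G$ has
$4+28\cdot 8=228$ vertices. A vertex of $H_S$ whose list in $L_0$ has size $2k$
has exactly $4-k$ neighbors outside $H_S$.

Given lists of size $4$, greedily color the clique and then the vertices $z_S$.
The colors still available on each $H_S$ contain a half-list assignment, so
Lemma~\ref{lemma-gadget} completes the coloring. Thus $G$ is $4$-choosable.

Next, give the list $Z$ to the vertices of the clique and the list
$(Z\setminus S)\cup\{17,18\}$ to $z_S$. Give each vertex of $H_S$ its list in
$L_0$, adding $S$ if it is adjacent to $z$, and also $\{17,18\}$ if it is
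adjacent to $z_S$. These lists $L'$ all have size $8$. Suppose that $\varphi$ is
an $(L':2)$-coloring of $G$, and let $S=\varphi(z)$. The triangle $w_1w_2w_3$
uses up $Z\setminus S$, so $\varphi(z_S)=\{17,18\}$. No vertex of $H_S$ can then
use an added color. Hence $\varphi$ induces an $(L_0:2)$-coloring of $H_S$,
which Lemma~\ref{lemma-gadget} forbids.
\end{proof}

\paragraph{Concluding remarks.}
The drop in the number of vertices comes from the last step rather than from
the gadget: applied to the prism of~\cite{HL} or to the wheel of~\cite{GX}, that
step gives a graph with $200$ vertices. Also, since $s$ has a list of size $8$,
our gadget does not recover the $3$-choosable examples of those papers.

The gadget does show why single colors behave differently from sets of any
larger size $m$. In $L_0$, replace $\{1,2,3\}$, $\{4,5,6\}$, $\{7\}$ and $\{8\}$
by disjoint sets $A$, $B$, $A'$ and $B'$ of sizes $\lfloor 3m/2\rfloor$,
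$\lceil 3m/2\rceil$, $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$, respectively,
and drop one color from the list of $t$ if $m$ is odd. Every list is now $m$
times as long as in a half-list assignment. In a coloring by sets of size $m$,
the vertices $p$ and $q$ use $2m$ colors, at most $m$ of them in $A\cup B$, so
$p$ uses all of $A'$ and $q$ uses all of $B'$. Since $p$ and $r$ use up
$A\cup A'$, both $s$ and $t$ are confined to $B$. This requires
$\lceil 3m/2\rceil\ge 2m$, which holds only for $m=1$.

\end{document}
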